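\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{para}[subsection]{}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fj}{\mathfrak j}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Coker}{\operatorname{Coker}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\ur}{\mathrm{ur}}

\begin{document}
\title{Integral extensions of Anderson motives}
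\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove for all Anderson $A$-motives that, up to isogeny, the integral part of motivic cohomology is cut out by local conditions of Bloch--Kato type. We also settle Gazda's conjecture on regulated extensions: it is false, and it holds up to a finite module of Tamagawa type.
\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{MSC2020: Primary 11G09; Secondary 11S25, 14F42}

This paper compares two notions of integrality for extensions of Anderson $A$-motives, one defined by integral models and one defined by Galois representations.

For motives over number fields, the two notions are expected to agree (\cite{BK}, \cite{Sc}). For $A$-motives they were introduced by Gazda \cite{Ga1}. He proved one inclusion, showed that the other can fail, and conjectured equality for regulated extensions (\cite{Ga1} Conjecture 5.8; see also \cite{Ga2} \S4.1). He verified this for two families of $A$-motives with good reduction.

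We make no assumption on the reduction or on the weights. The two notions always agree up to isogeny, for every prime $\ell$ of $A$ including the residual characteristic (Thm.~\ref{rat}). The conjecture itself is false, and so is the independence of $\ell$ which it predicts (\ref{ex}). Its failure is measured exactly by a finite $A$-module (Thm.~\ref{defect}, Thm.~\ref{global}). In the case of good reduction, this module vanishes under a sharp bound on the ramification (Thm.~\ref{good}).

\section{Extensions of $A$-motives ; definitions}

Throughout, $A$ is the ring of functions regular outside a closed point $\infty$ on a smooth projective geometrically irreducible curve over $\F_q$, and $K$ is its field of fractions. A prime of $A$ means a maximal ideal. Tensor products without subscript are over $\F_q$.

Let $k\supset\F_q$ be a perfect field, $\cO=k[[\pi]]$ and $E=k((\pi))$. We fix an injective homomorphism of $\F_q$-algebras $\kappa:A\to\cO$ such that $\fp=\kappa^{-1}(\pi\cO)$ is not zero. Define $d$ and $e$ by $d=[A/\fp:\F_q]$ and $\kappa(\fp)\cO=\pi^e\cO$. Let $E^s$ be a separable closure of $E$, let $I\subset\Gal(E^s/E)$ be the inertia group, and let $G_k=\Gal(\bar k/k)$. The conjecture concerns the case where $k$ is finite.

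\begin{para}\label{mot}
For an $A$-algebra $S$, let $\sigma$ be the endomorphism $a\otimes s\mapsto a\otimes s^q$ of $A\otimes S$, and let $\fj$ be the kernel of $A\otimes S\to S$, which is an invertible ideal. An {\it $A$-motive} over $S$ is a finite projective $A\otimes S$-module $M$ of constant rank with an isomorphism
$$\tau_M:(\sigma^*M)[\fj^{-1}]\to M[\fj^{-1}].$$
We write $\tau(x)=\tau_M(\sigma^*x)$. Until \ref{globdef}, $M$ is an $A$-motive over $E$.

Let $\Ext(M)$ be the $A$-module of classes of extensions of the unit object by $M$. An extension is {\it regulated} if it has the same Hodge polygon as the split extension. We need only the following descriptions (\cite{Ga1} \S2.2 and \S5):
$$\Ext(M)=M[\fj^{-1}]/(1-\tau)M,\qquad \Ext^{\reg}(M)=M^1/(1-\tau)M,$$
where $M^1=M+\tau_M(\sigma^*M)$. The class of $m\in M[\fj^{-1}]$ is denoted by $[m]$.
\end{para}

\begin{para}\label{model}
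A {\it model} of $M$ is a finitely generated $A\otimes\cO$-submodule $L$ of $M$ such that $L[1/\pi]=M$ and $\tau L\subset L[\fj^{-1}]$. There is a largest model $M_\cO$, and it is projective. This is due to Gardeyn \cite{Gar2} and Gazda (\cite{Ga1} \S4); we recall the construction in \ref{lattice}. We say that $M$ has {\it good reduction} if it comes from an $A$-motive over $\cO$.

The module $\Ext_\cO(M)$ of {\it integral} classes is the image of $M_\cO[\fj^{-1}]$ in $\Ext(M)$.
\end{para}

\begin{para}\label{real}
Let $\ell$ be any prime of $A$. Since $\kappa$ is injective, $\fj$ generates the unit ideal of $A/\ell^r\otimes E$. Hence $\tau$ acts on $M/\ell^r$, and its linearization is bijective. By Lang's theorem, $(M/\ell^r)\otimes_EE^s$ has a basis over $A/\ell^r\otimes E^s$ fixed by $\tau$, and $1-\tau$ is surjective on it. The kernel of $1-\tau$ is $T_\ell/\ell^r$, where $T_\ell$ is the $\ell$-adic realization of $M$. Put $V_\ell=T_\ell\otimes_{A_\ell}K_\ell$.

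For a field $E\subset E'\subset E^s$, the additive form of Hilbert 90 gives
\begin{equation}\tag{\ref{real}.1}
H^1(E',T_\ell/\ell^r)=\Coker\big(1-\tau\mid (M/\ell^r)\otimes_EE'\big).
\end{equation}
The kernels of $1-\tau$ are finite, so we can pass to the limit: $H^1(E',T_\ell)$ is the cokernel of $1-\tau$ on $\varprojlim_r(M/\ell^r)\otimes_EE'$. The realization map $r_\ell:\Ext(M)\to H^1(E,T_\ell)$ sends $[m]$ to the class of $m$.

For $\ell\neq\fp$, the classes {\it with good reduction with respect to $\ell$} form the module
$$\Ext_\ell(M)=\Ker\big(\Ext(M)\to H^1(I,T_\ell)\big).$$
\end{para}

\begin{para}\label{crys}
For $\ell=\fp$ we use the following condition. Put
$$R=\varprojlim_r A/\fp^r\otimes\cO,\qquad \cE=\varprojlim_r A/\fp^r\otimes E,\qquad N=M_\cO\otimes_{A\otimes\cO}R.$$
By \ref{real}, $H^1(E,T_\fp)$ is the cokernel of $1-\tau$ on $N\otimes_R\cE$. We define $H^1_f(E,V_\fp)$ to be the $K_\fp$-subspace of $H^1(E,V_\fp)$ spanned by the image of $N[\fj^{-1}]$.

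If $M$ has good reduction, $N$ is its local shtuka, and this subspace is spanned by the classes of extensions of local shtukas. It is the counterpart of the crystalline subspace of \cite{BK} (cf. \cite{HH}, \cite{HK}).
\end{para}

\begin{para}\label{conj}
Let $\Ext^{\reg}_\cO(M)$ and $\Ext_\ell^{\reg}(M)$ be the intersections of $\Ext^{\reg}(M)$ with $\Ext_\cO(M)$ and $\Ext_\ell(M)$. Gazda's conjecture says that, if $k$ is finite, then
\begin{equation}\tag{\ref{conj}.1}
\Ext^{\reg}_\cO(M)=\Ext^{\reg}_\ell(M)\quad\text{for every }\ell\neq\fp,
\end{equation}
and in particular that $\Ext^{\reg}_\ell(M)$ is independent of $\ell$. He proved it for $A$-motives which arise from Frobenius spaces with good reduction, and for the Carlitz twists $A(n)$ with $n\geq0$ (\cite{Ga1} \S5).
\end{para}

\begin{para}\label{phi}
{\bf Definition.} Let $\Phi(M)$ be the torsion submodule of the $A$-module $\Ext^{\reg}(M)/\Ext^{\reg}_\cO(M)$. For a prime $\ell$, let $\Phi_\ell(M)$ be its $\ell$-primary part.
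\end{para}

\begin{para}\label{ex}
Here are counterexamples to the conjecture. The first can be checked at once. The other two are proved in \ref{pfex}.

\medskip

\ref{ex}.1. Let $A=\F_q[t]$, $E=\F_q((\theta))$ and $\kappa(t)=\theta$. Let $M=E[t]$ with $\tau=(t-\theta)^{q-1}\sigma$. This tensor power of the Carlitz motive has good reduction, and $M_\cO=\cO[t]$. Put
$$m=-\sum_{i=1}^{q-1}t^{i-1}\theta^{-i-1}\in M.$$
Then $[m]$ is regulated and $tm=(1-\tau)\theta^{-1}$. So $t[m]=0$, and $r_\ell[m]=0$ for every $\ell\neq(t)$.

Suppose that $m-(1-\tau)f\in\cO[t][\fj^{-1}]$ for some $f\in E[t]$, and put $g=\theta^{-1}-tf$. Then $g-\tau g$ has no pole along $\theta=0$. But $g$ has a pole of some order $s\geq1$ there, and $\tau g$ has a pole of order $qs$. Thus $[m]$ is not integral, and the equality in \ref{conj}.1 fails for every $\ell\neq\fp$.

\medskip

\ref{ex}.2. Let $A=\F_q[t]$, let $E$ be arbitrary, and put $\theta=\kappa(t)$. If $M=E[t]$ with $\tau=(t-\theta)^{q^d-1}\sigma$, then $\Phi_\fp(M)\neq0$.

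\medskip

\ref{ex}.3. Let $A$ and $E$ be arbitrary, and let $b\in A\smallsetminus\fp$ be a non-unit. Let $M=(A\otimes E)^2$ with
$$\tau(x,y)=\big(\sigma x+(b\otimes\pi^{-1})\sigma y,\ \sigma y\big).$$
Then $\Phi_\ell(M)\cong A_\ell/b$ for $\ell\neq\fp$, and $\Ext_\ell^{\reg}(M)$ depends on $\ell$. For $A=\F_q[t]$, the same holds if $\tau$ is multiplied by $(t-\kappa(t))^{-n}$, where $n>0$ is a multiple of the order of $(A/b)^\times$. So the conjecture fails in negative weights too.
\end{para}

\section{Extensions of $A$-motives ; comparison theorems}

After the preparations of \S3, we prove \ref{int} in \ref{pfint}, \ref{rat} in \ref{pfrat}, \ref{defect} in \ref{pfdefect} and \ref{pffinite}, and \ref{good} in \ref{pfgood}.

\begin{thm}\label{int}
Let $\ell\neq\fp$ and $x\in\Ext(M)$. Then $x\in\Ext_\ell(M)$ if and only if $ax\in\Ext_\cO(M)$ for some $a\in A\smallsetminus\ell$.
\end{thm}

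The if part is Gazda's inclusion $\Ext_\cO(M)\subset\Ext_\ell(M)$.

\begin{thm}\label{rat}
For $x\in\Ext(M)$, the following conditions are equivalent.

{\rm (i)} $ax$ is integral for some non-zero $a\in A$.

{\rm (ii)} For some $\ell\neq\fp$, the image of $x$ in $H^1(I,V_\ell)$ is zero.

{\rm (iii)} For every $\ell\neq\fp$, the image of $x$ in $H^1(I,V_\ell)$ is zero.

{\rm (iv)} The image of $x$ in $H^1(E,V_\fp)$ lies in $H^1_f(E,V_\fp)$.
\end{thm}

The conjectures for number fields, recalled as (C3) and (C4) in \cite{Ga1} \S1.1, have rational coefficients. By \ref{rat}, their analogues are true for $A$-motives up to isogeny, even for extensions which are not regulated. The equivalence of (ii) and (iii) is close to Gardeyn's results \cite{Gar1} relating inertia invariants to the reduction of the maximal model.

\begin{thm}\label{defect}
{\rm (1)} For $\ell\neq\fp$, we have
$$\Ext^{\reg}_\ell(M)/\Ext^{\reg}_\cO(M)=\bigoplus_{\ell'\neq\ell}\Phi_{\ell'}(M).$$

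{\rm (2)} For $\ell\neq\fp$, the map $r_\ell$ induces an isomorphism
$$\Phi_\ell(M)\cong\big(H^1(I,T_\ell)_{\tors}\big)^{G_k}.$$
These modules are finite, and almost all of them are zero.

{\rm (3)} If $k$ is finite, then $\Phi(M)$ is finite.
\end{thm}

Thus \ref{conj}.1 holds if and only if $\Phi(M)=0$. The formula in (2) is the one which gives the Tamagawa factor of an $\ell$-adic representation over a $p$-adic field (\cite{FP}). One may regard $\Phi(M)$ as the group of components of $M$. Unlike that of an abelian variety, it need not vanish when the reduction is good.

\begin{thm}\label{good}
Assume that $M$ has good reduction.

{\rm (1)} We have $\Phi(M)=\Phi_\fp(M)$. Hence $\Ext_\ell^{\reg}(M)$ is independent of $\ell\neq\fp$.

{\rm (2)} Let $h\geq0$ be such that $\fj^hM\subset\tau_M(\sigma^*M)$. If $eh<q^d-1$, then $\Phi(M)=0$, and {\rm\ref{conj}.1} holds.
\end{thm}

The cases treated in \cite{Ga1} have $h=0$. The inequality resembles Raynaud's condition $e<p-1$ in \cite{Ra}. By \ref{ex}.2 with $e=1$, it cannot be weakened to $eh\leq q^d-1$.

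\section{Polar parts}

\begin{para}\label{lattice}
Let $\Lambda$ be the localization of $A\otimes\cO$ at the prime ideal $(\pi)$. It is a discrete valuation ring, $\fj\Lambda=\Lambda$, and $\sigma$ extends to $\Lambda$ and multiplies the valuation by $q$. So $\tau$ extends to the $\Lambda[1/\pi]$-vector space $W=M\otimes_{A\otimes\cO}\Lambda$.

Call a $\Lambda$-lattice $\cL\subset W$ {\it stable} if $\tau\cL\subset\cL$. Any lattice becomes stable after multiplication by a high power of $\pi$, and the sum of two stable lattices is stable. For a stable $\cL$, let $\delta(\cL)\geq0$ be the valuation of the determinant of the matrix of $\tau$ in a basis of $\cL$. If $\cL\subset\cL'$, then
$$\delta(\cL)=\delta(\cL')+(q-1)\operatorname{length}(\cL'/\cL).$$
Hence there is a largest stable lattice. From now on we denote it by $\cL$.

The module $M\cap\cL$ is finitely generated and reflexive over the two-dimensional regular ring $A\otimes\cO$, and hence projective. It is a model, because $M[\fj^{-1}]\cap\cL=(M\cap\cL)[\fj^{-1}]$. Every model spans a stable lattice. So $M_\cO=M\cap\cL$. An $A$-motive over $\cO$ with generic fiber $M$ spans a lattice with $\delta=0$, and therefore equals $M_\cO$.
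\end{para}

\begin{para}\label{polar}
Choose $a_0\in A$ which generates a positive power of $\fp$, and put $B=A[1/a_0]\otimes k$. This is a Dedekind domain, and $\sigma$ is an automorphism of it. The element $a_0\otimes1-1\otimes\kappa(a_0)$ of $\fj$ becomes a unit under $A\otimes\cO\to B[[\pi]]$. We define
$$P=M_\cO\otimes_{A\otimes\cO}B((\pi))/B[[\pi]]=(M/M_\cO)[1/a_0].$$
Then $\tau$ acts on $P$, semilinearly for the endomorphism $\sum b_i\pi^i\mapsto\sum\sigma(b_i)\pi^{qi}$ of $B[[\pi]]$. We have a map $M[\fj^{-1}]\to P\,;\ m\mapsto\bar m$, whose kernel is $M_\cO[\fj^{-1}]$.

Let $P^0\subset P^1\subset P$ be the images of $M$ and $M^1$. A class $[m]$ is integral if and only if $\bar m\in(1-\tau)P^0$. Hence
\begin{equation}\tag{\ref{polar}.1}
\Ext^{\reg}(M)/\Ext_\cO^{\reg}(M)=P^1/(1-\tau)P^0.
\end{equation}
Since $P=P^0[1/a_0]$, we also have:

\medskip

\ref{polar}.2. If $\bar m\in(1-\tau)P$, then $a_0^n[m]$ is integral for some $n$.

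\medskip

Let $P_n$ be the kernel of $\pi^n$ on $P$. Each $P_n/P_{n-1}$ is a finite projective $B$-module. So $P$ is projective over $B$, and $P_n$ is a direct summand of it.

By a {\it difference algebra} we mean a commutative $B$-algebra $D$ with an automorphism $\sigma$ compatible with that of $B$. We let $\tau$ act on $P_D=P\otimes_BD$ as $\tau\otimes\sigma$. For $x\in P_D$, let $\ord(x)$ be the least $n\geq0$ such that $\pi^nx=0$, that is, such that $x\in P_n\otimes_BD$.
\end{para}

\begin{lem}\label{expand}
There is an integer $c\geq0$ such that
$$\ord(x)\leq\max\big(c,\ \ord(x-\tau x)\big)$$
for every difference algebra $D$ and every $x\in P_D$. If $M$ has good reduction, we can take $c=0$.
\end{lem}

\begin{proof}
Take $c$ such that $u=\pi^c\tau_M^{-1}$ sends $M_\cO$ into $(\sigma^*M_\cO)[\fj^{-1}]$. The map
$$P_D\to\sigma^*M_\cO\otimes_{A\otimes\cO}D((\pi))/D[[\pi]]\;;\quad x\mapsto\sigma^*x$$
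multiplies orders by $q$, because $\sigma$ is injective on $D$ and $M_\cO$ is a direct summand of a free module. Since $u$ is linear and $u(\tau x)=\pi^c\sigma^*x$, we get $\ord(\tau x)\geq q\ord(x)-c$. If $\ord(x)>\ord(x-\tau x)$, then $\ord(\tau x)=\ord(x)$, and so $(q-1)\ord(x)\leq c$.
\end{proof}

The maximality of $M_\cO$ enters through the next proposition. It recovers an element of $P_n$ linearly from its iterates modulo $P_n$.

\begin{prop}\label{recover}
Let $n\geq0$. There are a non-zero $b\in B$, an integer $s\geq1$, and $\sigma^{-i}$-semilinear maps of $B$-modules $\rho_i:P\to P_n$ $(1\leq i\leq s)$ which vanish on $P_n$, such that
$$bx=\sum_{i=1}^s\rho_i(\tau^ix)\qquad\text{for all }x\in P_n.$$
For every difference algebra $D$, the same identity holds on $P_n\otimes_BD$, with $\rho_i$ extended as $\rho_i\otimes\sigma^{-i}$.
\end{prop}

\begin{proof}
We have $P\subset P\otimes_B\operatorname{Frac}(B)=W/\cL$. Let $U_s$ be the set of $x\in W/\cL$ such that $\pi^n$ kills $x,\tau x,\dots,\tau^sx$. The $U_s$ form a decreasing sequence of $\Lambda$-modules of finite length. Take $s\geq1$ with $U_s=U_{s+1}$. Then $\tau U_s\subset U_s$, so the inverse image of $U_s$ in $W$ is a stable lattice. Hence $U_s=0$.

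For a $B$-module $Q$, write $Q^{(i)}$ for $Q$ with $B$ acting through $\sigma^i$. Put $n'=q^sn$. We have shown that the $B$-linear map
$$P_n\to\bigoplus_{i=1}^s(P_{n'}/P_n)^{(i)}\;;\quad x\mapsto(\tau^ix)_i$$
is injective. Both sides are finite projective, since $\sigma$ is an automorphism of $B$. Take a left inverse over $\operatorname{Frac}(B)$ and multiply it by a common denominator $b$. This gives maps $\rho_i$ on $P_{n'}/P_n$. They extend to $P/P_n$, of which $P_{n'}/P_n$ is a direct summand. The last assertion follows from $\rho_i(\tau^i(x\otimes f))=\rho_i(\tau^ix)\otimes f$.
\end{proof}

\begin{prop}\label{descent}
Let $D\neq0$ be a difference algebra which is torsion free over $B$, so that $P\subset P_D$.

{\rm (1)} $1-\tau$ is injective on $P_D$.

{\rm (2)} If $x\in P_D$ and $x-\tau x\in P$, then $ax\in P$ for some non-zero $a\in A$.
\end{prop}

\begin{proof}
Put $y=x-\tau x$ and apply \ref{recover} with $n=\ord(x)$. Since $\rho_i(x)=0$, we obtain
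$$bx=-\sum_{i=1}^s\rho_i(y+\tau y+\dots+\tau^{i-1}y).$$
If $y=0$, then $bx=0$, and hence $x=0$. This proves (1).

If $y\in P$, the formula shows that the ideal $\fa=\{f\in B\mid fx\in P\}$ is not zero. For $f\in\fa$ we have $\sigma(f)x=\sigma(f)y+\tau(fx)\in P$. Thus $\sigma(\fa)\subset\fa$. The finite set of maximal ideals containing $\fa$ is therefore stable under $\sigma^{-1}$, and each of its elements $\fq$ is fixed by $\sigma^r$ for some $r\geq1$.

It remains to prove $\fq\cap A\neq0$, since $\fa$ is a product of such ideals. Take a non-constant $t\in A$. On the finite extension $B/\fq$ of $k$, the automorphism $\sigma^r$ fixes the image of $t$ and raises the elements of $k$ to the $q^r$-th power. So the minimal polynomial of this image over $k$ has coefficients in $\F_{q^r}$. Hence $\fq$ contains a non-zero element of $\F_q[t]$.
\end{proof}

\begin{rem}
Finite sets stable under Frobenius, which appear here and in \ref{tate}, are a familiar device. Compare Kato \cite{Ka} 7.4--7.5, where such a set controls the denominators of the weights of a logarithmic Dieudonn\'e module.
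\end{rem}

\section{The primes $\ell\neq\fp$}

In this section, $\ell\neq\fp$. Put $B_r=A/\ell^r\otimes\bar k$ and $\hat B=\varprojlim_rB_r$. These are difference algebras, and $\hat B$ is flat over $B$. Put $\hat P=\varprojlim_rP_{B_r}$. This is the $\ell$-adic completion of the projective $\hat B$-module $P_{\hat B}$. So it contains $P_{\hat B}$, it is torsion free over $A_\ell$, and $\hat P/\ell^r=P_{B_r}=(P/\ell^r)\otimes_k\bar k$.

\begin{lem}\label{inertia}
{\rm (1)} The kernel of $1-\tau$ on $P_{B_r}$ is finite.

{\rm (2)} There is a $G_k$-equivariant isomorphism $H^1(I,T_\ell)\cong\hat P/(1-\tau)\hat P$ which sends the restriction of $r_\ell[m]$ to the class of $\bar m$.

{\rm (3)} If $x\in\hat P$ and $x-\tau x\in P$, then $x\in P_{\hat B}$. The map $1-\tau$ is injective on $\hat P$.
\end{lem}

\begin{proof}
Let $\cO^{\ur}=\cO\otimes_k\bar k$ and $E^{\ur}=E\otimes_k\bar k$. As $\fj$ generates the unit ideal of $A/\ell^r\otimes\cO$, the map $\tau$ acts on the exact sequence
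$$0\to(M_\cO/\ell^r)\otimes_\cO\cO^{\ur}\to(M/\ell^r)\otimes_EE^{\ur}\to P_{B_r}\to0.$$
On the first term, $1-\tau$ is surjective. Indeed, in a basis, an equation $x-\tau x=y$ defines an \'etale scheme over the strictly henselian ring $\cO^{\ur}$. Its closed fiber is not empty, because an \'etale endomorphism of a vector group over $\bar k$ is surjective.

By the snake lemma and \ref{real}.1, the kernel of $1-\tau$ on $P_{B_r}$ is a quotient of $(T_\ell/\ell^r)^I$, and the cokernel is $H^1(I,T_\ell/\ell^r)$. This gives (1). Since the kernels are finite, we get (2) by passing to the limit.

For $x$ as in (3), \ref{expand} bounds the orders of the images of $x$ in all $P_{B_r}$ by one integer $n$. So $x\in\varprojlim_rP_n\otimes_BB_r=P_n\otimes_B\hat B$. The injectivity now follows from \ref{descent} (1).
\end{proof}

\begin{para}\label{pfint}
We prove \ref{int}. An integral class has a representative $m$ with $\bar m=0$, and the elements of $A\smallsetminus\ell$ act invertibly on $H^1(I,T_\ell)$. So the if part follows from \ref{inertia} (2).

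Conversely, let $[m]\in\Ext_\ell(M)$. By \ref{inertia}, $\bar m=(1-\tau)x$ for some $x\in P_{\hat B}$. By \ref{descent} (2), there is a non-zero $a\in A$ with $ax\in P$. Let $r$ be the valuation of $a$ at $\ell$. The element $ax$ vanishes in $P_{B_r}=(P/\ell^r)\otimes_k\bar k$, and hence lies in $\ell^rP$. Choose $a'\in A\smallsetminus\ell$ with $a'\ell^r\subset aA$. Then $a'ax\in aP$, so $a'x\in P$ and $a'\bar m\in(1-\tau)P$. We conclude by \ref{polar}.2, since $a_0\notin\ell$.
\end{para}

\begin{para}\label{pfdefect}
We prove \ref{defect} (1) and (2). The first is immediate from \ref{int}. For the second we use the following fact, which is the computation of $\operatorname{Tor}_1$ by a flat resolution.

\medskip

\ref{pfdefect}.1. Let $X\to Y$ be an injection of torsion free $A$-modules, and let $\lambda$ be any prime of $A$. Then the $\lambda$-primary torsion of $Y/X$ is the kernel of $X\otimes_AK_\lambda/A_\lambda\to Y\otimes_AK_\lambda/A_\lambda$.

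\medskip

Put $Q=P\otimes_AK_\ell/A_\ell$. The modules $P^0$, $P^1$ and $P$ agree after inverting $a_0$, and $1-\tau$ is injective on $P$ and on $\hat P$. So \ref{polar}.1 and \ref{inertia} give
$$\Phi_\ell(M)=\Ker(1-\tau\mid Q),\qquad H^1(I,T_\ell)_{\tors}=\Ker(1-\tau\mid Q\otimes_k\bar k).$$
The first module is the $G_k$-fixed part of the second.

Take $b\in B$ as in \ref{recover} for $n=c$. It does not depend on $\ell$. If $x\in P/\ell^r$ is fixed by $\tau$, then $\ord(x)\leq c$ by \ref{expand} applied to $D=B/\ell^r$, and hence $bx=\sum\rho_i(x)=0$. Thus every element of $\Phi_\ell(M)\subset Q$ is killed by $bB+\ell^rB$ for large $r$. This ideal is independent of $r$ for large $r$, and it is the unit ideal for almost all $\ell$. So $\Phi_\ell(M)=0$ for almost all $\ell$. For each remaining $\ell$, the module $\Phi_\ell(M)$ is killed by a fixed power of $\ell$, and is finite by \ref{inertia} (1).
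\end{para}

\section{The prime $\fp$}

\begin{para}\label{setup}
Choose $z\in\fp\smallsetminus\fp^2$ and put $\zeta=\kappa(z)$. It has valuation $e$. Using the $d$ conjugates of the embedding $A/\fp\to k$ given by $\kappa$, we write
$$R=\prod_{i\in\Z/d}\cO[[z]],\qquad\cE=\prod_{i\in\Z/d}E[[z]].$$
The map $\sigma$ sends the $i$-th factor to the $(i+1)$-th, fixing $z$ and raising the coefficients to the $q$-th power. The ideal $\fj R$ is generated by $\varpi=(z-\zeta,1,\dots,1)$, whose first entry has index $0$. The $R$-module $N$ of \ref{crys} is free.

Let $D=\prod_ik((z))$. This is the $\fp$-adic completion of $A\otimes k$ with $z$ inverted. It is a difference algebra which is torsion free over $B$. The inclusion $R[1/\varpi]\subset D[[\pi]]$ gives a map
$$N[1/\pi\varpi]\to P_D\;;\quad\xi\mapsto\bar\xi,$$
which extends the map $m\mapsto\bar m$ and kills $N[1/\varpi]$. On $N[1/\pi]$, it commutes with $\tau$ and has kernel $N$.
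\end{para}

The next lemma is a variant, allowing bad reduction, of Anderson's analogue of Tate's theorem on $p$-divisible groups (\cite{An}; see also \cite{HK}). The use of a rank one period to remove denominators comes from that circle of ideas.

\begin{lem}\label{tate}
If $\xi\in N\otimes_R\cE$ and $\xi-\tau\xi\in N[1/\pi\varpi]$, then $\xi\in N[1/\pi]$.
\end{lem}

\begin{proof}
Fix a basis of $N$. The hypothesis reads
\begin{equation}\tag{\ref{tate}.1}
\xi-\Theta\,\sigma(\xi)=\eta,
\end{equation}
where $\Theta$, $\Theta^{-1}$ and $\eta$ have entries in $R[1/\pi\varpi]$. So the column vector $f=(\xi,1)$ satisfies $u\,\sigma(f)=\Psi f$, where $u$ is a power of $\pi\varpi$ and $\Psi$ is a matrix over $R$.

We first show that each component of $\xi$ has entries in $\operatorname{Frac}(\cO[[z]])$. Since $u$ is a unit of $\cE$, Lang's theorem gives a unit $g$ of $\prod_iE^s[[z]]$ with $\sigma(g)=ug$. Then $\sigma(gf)=\Psi gf$.

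Suppose that a vector $w=\sum w_nz^n$ over $\prod_iE^s[[z]]$ satisfies $\sigma(w)=\Psi'w$ for a matrix $\Psi'$ over $R$. For the maximum norm, comparison of the coefficients of $z^n$ gives $|w_n|^q\leq\max_{j\leq n}|w_j|$. By induction, $|w_n|\leq1$ for all $n$. Thus $g$ and $gf$ have integral coefficients.

Fix $i\in\Z/d$. As $E$ is complete and discretely valued, the Hahn--Banach theorem (\cite{In}) gives a bounded $E$-linear map $\lambda:E^s\to E$ which is non-zero on the constant term of $g_i$. Apply $\lambda$ to the coefficients. Since those of $f_i$ lie in $E$, we have $\lambda(g_i)f_i=\lambda(g_if_i)$. Here $\lambda(g_i)\neq0$, and both $\lambda(g_i)$ and the entries of $\lambda(g_if_i)$ lie in $\cO[[z]][1/\pi]$. This proves the assertion.

By Weierstrass preparation, every entry of $\xi_i$ is now a rational function of $z$ over $E$ times a unit of $\cO[[z]]$. Let $S$ be the finite set of pairs $(i,\alpha)$ such that $\alpha\in\bar E$, $0<|\alpha|<1$, and some entry of $\xi_i$ has a pole at $\alpha$. The corresponding set for $\sigma(\xi)$ is
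$$S'=\{(i+1,\alpha^q)\mid(i,\alpha)\in S\}.$$
By \ref{tate}.1, $S$ and $S'$ agree outside the single point $(0,\zeta)$. They have the same number of elements, so $S=S'$. If $S$ were not empty, a point of $S$ with the largest $|\alpha|$ would not lie in $S'$. So $S$ is empty. There is no pole at $z=0$ either, because $\xi_i$ has entries in $E[[z]]$. Hence $\xi\in N[1/\pi]$.
\end{proof}

\begin{para}\label{pfrat}
We prove \ref{rat}. We have $H^1(I,V_\ell)=H^1(I,T_\ell)\otimes_{A_\ell}K_\ell$. So (i), (ii) and (iii) are equivalent by \ref{int}. By definition, (i) implies (iv).

Assume (iv) for $x=[m]$. After multiplying $m$ by a power of $z$, we can write $m=\eta+(1-\tau)\xi$ with $\eta\in N[1/\varpi]$ and $\xi\in N\otimes_R\cE$. By \ref{tate}, $\xi\in N[1/\pi]$. Thus $\bar m=(1-\tau)\bar\xi$ in $P_D$. By \ref{descent} (2), $a\bar m\in(1-\tau)P$ for some non-zero $a\in A$. Now (i) follows from \ref{polar}.2.
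\end{para}

\begin{para}\label{ptors}
We describe $\Phi_\fp(M)$. The kernel of $M^1\to P^1$ is $M^1_\cO:=M^1\cap\cL$. As in \ref{lattice}, it is finite projective over $A\otimes\cO$. So $M_\cO/\fp^r\subset M^1_\cO/\fp^r$ are $\cO$-lattices in the finite dimensional $E$-vector space $M/\fp^r=M^1/\fp^r$. Put
$$X_r=\{\xi\in M/\fp^r\mid\xi-\tau\xi\in M^1_\cO/\fp^r\}.$$
By \ref{polar}.1 and \ref{pfdefect}.1, division by $z^r$ gives an isomorphism
\begin{equation}\tag{\ref{ptors}.1}
X_r/(M_\cO/\fp^r)\cong\Phi(M)[\fp^r].
\end{equation}
The reduction map $X_{r+1}\to X_r$ corresponds to multiplication by $z$.
\end{para}

\begin{para}\label{pffinite}
We prove \ref{defect} (3). By \ref{defect} (2), it is enough to treat $\Phi_\fp(M)$.

Fix a norm on $M/\fp^r$. Since the linearization of $\tau$ is bijective, there is $C>0$ with $|\tau\xi|\geq C|\xi|^q$ for all $\xi$. Hence $X_r$ is bounded. As $k$ is finite, $\Phi(M)[\fp^r]$ is finite by \ref{ptors}.1. So $\Phi_\fp(M)$ is the sum of a finite module and finitely many copies of $K_\fp/A_\fp$. It remains to show that $\varprojlim_r\Phi(M)[\fp^r]=0$.

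The transition maps of the system $M_\cO/\fp^r$ are surjective. So an element of this limit comes from some $\xi\in\varprojlim_rX_r\subset N\otimes_R\cE$. We have
$$\xi-\tau\xi\in M^1_\cO\otimes_{A\otimes\cO}R\subset N[1/\varpi].$$
By \ref{tate}, $\xi\in N[1/\pi]$. Its image $\bar\xi\in P_D$ is fixed by $\tau$, and is zero by \ref{descent} (1). So $\xi\in N$, and the given element is zero.
\end{para}

\begin{para}\label{pfgood}
We prove \ref{good}. In \ref{expand} we can take $c=0$. So for $\ell\neq\fp$, the map $1-\tau$ is injective on each $P/\ell^r$, and $\Phi_\ell(M)=0$ by \ref{pfdefect}. Together with \ref{defect} (1), this proves (1).

For (2), it suffices by \ref{ptors}.1 to show $X_1=M_\cO/\fp$. Put $M'=\tau_M(\sigma^*M_\cO)$. Since the reduction is good, $M'[\fj^{-1}]=M_\cO[\fj^{-1}]$. The assumption on $h$ gives
$$M^1_\cO\subset\fj^{-h}\tau_M(\sigma^*M)\cap\cL=\fj^{-h}M'.$$
Decompose $M/\fp$ according to $A/\fp\otimes E=\prod_iE$. Let $L_i$, $L_i^1$ and $L'_i$ be the lattices in the $i$-th component given by $M_\cO$, $M^1_\cO$ and $M'$. Then $L'_i$ is spanned by $\tau L_{i-1}$. The three lattices coincide for $i\neq0$, and $L_0\subset L_0^1\subset\zeta^{-h}L_0'$.

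Let $\xi=(\xi_i)\in X_1$, and let $n_i\geq0$ be least with $\pi^{n_i}\xi_i\in L_i$. The element $\tau\xi_{i-1}$ has order $qn_{i-1}$ modulo $L'_i$, and it is congruent to $\xi_i$ modulo $L_i^1$. Hence
$$n_i=qn_{i-1}\quad(1\leq i\leq d-1),\qquad qn_{d-1}\leq n_0+eh.$$
So $(q^d-1)n_0\leq eh<q^d-1$, and all $n_i$ are zero.
\end{para}

\section{Complements}

\begin{para}\label{pfex}
We prove the remaining statements of \ref{ex}.

\ref{ex}.2. The Galois group acts on $T_\fp/\fp$ by the $(q^d-1)$-th power of a character with values in $(A/\fp)^\times$, that is, trivially. So $M/\fp=\prod_iE$ contains a non-zero element $\xi=(\xi_i)$ fixed by $\tau$. For the normalized valuation $v$ of $E$, we have $v(\xi_i)=qv(\xi_{i-1})$ for $i\neq0$, and $v(\xi_0)=e(q^d-1)+qv(\xi_{d-1})$. Thus $v(\xi_0)=-e$. So $\xi$ lies in $X_1$ but not in $M_\cO/\fp$, and $\Phi_\fp(M)\neq0$ by \ref{ptors}.1.

\ref{ex}.3. Take $u\in E^s$ with $u-u^q=\pi^{-1}$, and put $\chi(g)=g(u)-u\in\F_q$ for $g\in\Gal(E^s/E)$. This character is non-trivial on $I$. The module $T_\ell$ has the basis $e_1=(1,0)$, $e_2=(b\otimes u,1)$, with $ge_1=e_1$ and $ge_2=e_2+b\chi(g)e_1$. Hence
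$$H^1(I,T_\ell)_{\tors}=\Coker\big(V_\ell^I\to(V_\ell/T_\ell)^I\big)=(b^{-1}A_\ell/A_\ell)\,e_2,$$
and $G_k$ acts trivially on this module. By \ref{defect} (2), $\Phi_\ell(M)\cong A_\ell/b$. By \ref{defect} (1), $\Ext^{\reg}_\ell(M)\neq\Ext^{\reg}_{\ell'}(M)$ if $\ell$ divides $b$ and $\ell'\notin\{\ell,\fp\}$.

Multiplication of $\tau$ by $(t-\kappa(t))^{-n}$ twists $T_\ell$ by the $n$-th power of an unramified character. For $n$ as in \ref{ex}.3, this power is trivial modulo $b$, so the result is the same.
\end{para}

\begin{para}\label{globdef}
Finally let $F$ be a finite extension of $K$, let $\cO_F$ be the integral closure of $A$ in $F$, and let $M$ be an $A$-motive over $F$. For a finite place $v$, let $M_v$ be the $A$-motive obtained over $F_v$. Following \cite{Ga1}, let $\Ext^{\reg}_{\cO_F}(M)$ be the module of regulated classes which are integral at every finite place.

Fix a prime $\ell$ of $A$. Let $\Ext_f^{\reg}(M)$ be the module of regulated classes whose image vanishes in $H^1(I_v,V_\ell)$ for all finite $v\nmid\ell$ and lies in $H^1_f(F_v,V_\ell)$ for all $v\mid\ell$.
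\end{para}

\begin{thm}\label{global}
The module $\Ext^{\reg}_f(M)$ is independent of $\ell$. We have an exact sequence
$$0\to\Ext^{\reg}_{\cO_F}(M)\to\Ext^{\reg}_f(M)\to\bigoplus_v\Phi(M_v)\to0,$$
where $v$ runs over the finite places, and the last module is finite.
\end{thm}

\begin{proof}
By \ref{rat}, a regulated class lies in $\Ext_f^{\reg}(M)$ if and only if it is torsion modulo the integral classes at each $v$. This gives the independence of $\ell$, and a map to $\prod_v\Phi(M_v)$ with kernel $\Ext^{\reg}_{\cO_F}(M)$.

Each $\Phi(M_v)$ is finite by \ref{defect} (3). The $A$-motive $M$ extends to one over $\cO_F[1/s]$ for some $s\neq0$, so it has good reduction at almost all $v$. In \ref{good} (2), one $h$ serves for all $v$, and $e\leq[F:K]$. Only finitely many primes of $A$ satisfy $q^d-1\leq h[F:K]$. Hence $\Phi(M_v)=0$ for almost all $v$.

For the surjectivity, take a finitely generated $A\otimes\cO_F$-submodule $L$ of $M^1$ which spans $M^1$ over $F$. It lies in $(M_w)_{\cO_w}[\fj^{-1}]$ for almost all finite places $w$. After multiplying $L$ by a non-zero element of $\cO_F$, we may assume this for all of them. An element of $\Phi(M_v)$ is represented by a finite sum $\sum c_im_i$ with $c_i\in F_v$ and $m_i\in L$. Choose $c'_i\in F$ such that $c_i'-c_i\in\cO_v$ and $c'_i\in\cO_w$ for all finite $w\neq v$. The class of $\sum c'_im_i$ has the given image at $v$ and is integral at every other finite place.
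\end{proof}

\end{document}
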